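# Non-crossing interfaces out of equilibrium: reflected stochastic heat and KPZ equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling limit of any fixed number of non-crossing lattice paths under weakly asymmetric corner-flip dynamics, with or without a wall, from any uniformly convergent initial data. For pinned paths with asymmetry of order $n^{-3/2}$, the limit is a system of stochastic heat equations with normal reflection in a Weyl chamber. This identifies the limit left open by Etheridge and Labbé and removes their stationarity assumption. For periodic paths we allow asymmetry of order $n^{-1/2}$, and obtain KPZ equations reflected off one another and off the wall.

## 1. Introduction

### 1.1 Previous results

Etheridge and Labbé [EL] studied pinned paths with $n$ steps and asymmetry $\sigma(x)n^{-3/2}$, where $\sigma$ is $\frac12$-Hölder. They proved three results.

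- One free path converges to the stochastic heat equation.
- One path above a wall, *started in equilibrium*, converges to the reflected equation of Nualart and Pardoux [NP].
- Two non-crossing paths, *started in equilibrium*, are tight. The limit was not identified, because the two reflection measures were not shown to be equal.

Labbé, Laslier, Toninelli and Zambotti [LLTZ] identified the limit, with a single reflection measure, for a closely related symmetric dynamics of two paths in equilibrium. They list more paths, and non-reversible systems in the KPZ regime, as future directions. Faugère and Labbé [FL] treated one path above a wall on the half-line, again in equilibrium. The earlier work of Funaki and Olla [FO] concerns equilibrium fluctuations of continuous heights. For one unconstrained path, convergence to the KPZ equation is due to Bertini and Giacomin [BG].

### 1.2 The model

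Fix $k\ge1$ and $T>0$, and let $n$ be large and even. We consider two geometries.

- **Segment:** $D=[0,1]$, $\partial D=\{0,1\}$, $\omega(x)=\sin\pi x$, and $\beta=0$.
- **Circle:** $D=\mathbb R/\mathbb Z$, $\partial D=\emptyset$, $\omega=1$, and $\beta\in\mathbb R$ is arbitrary.

Let $\Lambda_n$ be the grid of mesh $1/n$ in $D$, let $\Lambda_n^\circ=\Lambda_n\setminus\partial D$, and write $x^\pm=x\pm1/n$. A *path* is a map $H:\Lambda_n\to\mathbb Z$ with steps $\pm1$, with $H(x)\equiv nx \pmod 2$, and with $H=0$ on $\partial D$. A configuration consists of paths $H_1\ge\dots\ge H_k$.

A local minimum of $H_i$ at $x\in\Lambda_n^\circ$ flips up by $2$ at rate $r_i^\uparrow(x)$, and a local maximum flips down at rate $r_i^\downarrow(x)$, where
$$r_i^\uparrow(x)=\tfrac12n^2-\tfrac\beta2 n^{3/2}+\sigma_i^n(x)n^{1/2},\qquad r_i^\downarrow(x)=n^2-r_i^\uparrow(x).$$
Flips that would break the order are suppressed. We assume that the $\sigma_i^n$ are uniformly bounded and converge in $L^1(D)$, as step functions, to limits $\sigma_i$.

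Put
$$\gamma=\operatorname{artanh}(\beta/\sqrt n),\quad \beta_n=\gamma\sqrt n,\quad d_n=\tfrac12n^2\sqrt{1-\beta^2/n},\quad c_n=(n^2-2d_n)/\beta_n,$$
with $c_n=0$ if $\beta=0$. Thus $c_n=\beta n/2-\beta^3/24+O(1/n)$. The rescaled heights, linearly interpolated in $x$, are
$$h_i^n(t,x)=n^{-1/2}H_i(t,x)+c_nt .$$

**The wall.** Let $w_t$ be $-\sqrt n\,c_nt$ rounded towards zero. Let $W(t)$ be the zigzag path with values in $\{w_t,w_t+1\}$, so that $|n^{-1/2}W+c_nt|\le2n^{-1/2}$. In the model *with a wall* we also require $H_k\ge W$. Flips violating this are suppressed, and when $W$ rises each $H_i$ is replaced by $H_i\vee W$. For $\beta=0$ this is just the constraint $H_k\ge0$. For $\beta\ne0$ we speak of a *moving wall*; such walls appear in the physics literature [GH].

**The forces.** Set $f_i(x)=1$ if $H_i$ has a local maximum at $x$ whose flip is forbidden. Set $f_i(x)=-1$ if it has a local minimum whose flip is forbidden, and $f_i(x)=0$ otherwise. The force on path $i$ is the signed measure
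$$\zeta_i^n(dt,dx)=\sqrt n\sum_{y\in\Lambda_n^\circ}f_i(t,y)\,\delta_y(dx)\,dt .$$

### 1.3 The result

Let $J=\{1,\dots,k-1\}$ without a wall and $J=\{1,\dots,k\}$ with one. Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$, put $e_{k+1}=0$, and set
$$\alpha_j=e_j-e_{j+1},\qquad \mathcal C=\{z\in\mathbb R^k:\ \alpha_j\cdot z\ge0\text{ for all } j\in J\}.$$
With independent space-time white noises $\xi_i$, consider the Itô system
$$\partial_tu_i=\tfrac12\partial_x^2u_i+(1+\beta u_i)(\sigma_i+\xi_i)+\eta_i-\eta_{i-1},\qquad 1\le i\le k. \tag{1.1}$$
Here $u$ is continuous, adapted, $\mathcal C$-valued and zero on $\partial D$. For $j\in J$, $\eta_j$ is a nonnegative measure on $[0,T]\times(D\setminus\partial D)$, carried by $\{\alpha_j\cdot u=0\}$, with $\int\omega\,d\eta_j<\infty$. For $j\notin J$ we set $\eta_j=0$. The equation is tested against $\mathcal T=\{\varphi\in C^2(D):\varphi|_{\partial D}=0\}$.

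Let $\Phi_\beta(z)=(e^{\beta z}-1)/\beta$ and $\Phi_0(z)=z$, acting coordinatewise.

**Theorem.** *Take either geometry and any $k\ge1$, with or without a wall. Suppose that $h^n(0)$ converges in law in $C(D;\mathbb R^k)$ to $h_0$, taken independent of the noises.*

*(a) System (1.1) with $u(0)=\Phi_\beta(h_0)$ has a pathwise unique strong solution. Almost surely $1+\beta u_i>0$ everywhere, so we may define $h=\Phi_\beta^{-1}(u)$ and $\mu_j=e^{-\beta h_j}\eta_j$, with $\mu_j=0$ for $j\notin J$.*

*(b) $h^n$ converges in law to $h$ in $\mathbb D([0,T];C(D;\mathbb R^k))$.*

*(c) Suppose there is no moving wall. Then, jointly with (b), for all $i$ and any finitely many $\psi\in C([0,T]\times D)$,*
$$\int\omega\psi\,d\zeta_i^n\ \Longrightarrow\ \int\omega\psi\,d(\mu_i-\mu_{i-1}).$$

For $\beta\neq0$, $h$ is the Cole–Hopf solution of the reflected KPZ system
$$\partial_th_i=\tfrac12\partial_x^2h_i+\tfrac\beta2(\partial_xh_i)^2+\sigma_i+\xi_i+\mu_i-\mu_{i-1},\qquad h\in\mathcal C.$$

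**Corollary.** *All three models of [EL] converge, together with their reflection measures, for every Riemann-integrable $\sigma$ and every weakly convergent sequence of initial laws. In their Model 2 the two limiting reflection measures coincide. Hence $(h_1+h_2)/\sqrt2$ solves the stochastic heat equation, and $(h_1-h_2)/\sqrt2$ solves the Nualart–Pardoux equation with drift $\sqrt2\sigma$ and an independent noise.*

*Proof.* Take the segment with $n=2N$ and $\sigma_1^n=\frac12n^{3/2}\tanh(2\sigma n^{-3/2})$. In Model 2 also take $\sigma_2^n=-\sigma_1^n$. The measures of [EL] are $\zeta_1^n$ and $-\zeta_2^n$, up to factors $1+O(n^{-3/2})$. Their topology is generated by countably many functionals of the form in (c). ∎

**What is new.** Compared with the reflected limit theorems above, the initial data need not be stationary, $k$ is arbitrary, and the wall may be combined with mutual reflection. On the circle, the asymmetry is $n$ times stronger than in [EL]. To my knowledge, this is the first derivation of a reflected KPZ equation from a microscopic model. Infinite volume and growing $k$ are not treated here.

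**Method.** The microscopic forces are not normal to the boundary of $\mathcal C$, but their averages over one lattice column are (Lemma 3.1). We replace the forces by these averages, out of equilibrium, with an error controlled by the forces themselves (Lemma 4.1). A deterministic stability theorem then gives convergence (Sections 2 and 5). Monotonicity handles general initial data and the moving wall (Sections 6 and 7).

**Conventions.** By Skorokhod representation and conditioning, we may assume that the given initial data are deterministic. We write $\|\cdot\|$ for the supremum over space and coordinates, and $\|\cdot\|_t$ for its supremum over $[0,t]$. The $L^2(D)$ product is $\langle\cdot,\cdot\rangle$, and
$$\langle g,\varphi\rangle_n=\frac1n\sum_{x\in\Lambda_n^\circ}g(x)\varphi(x),\qquad A_ng(x)=d_n\big(g(x^+)+g(x^-)-2g(x)\big).$$
The semigroups of $\frac12\partial_x^2$ and $A_n$, with zero boundary values, are $P_t$ and $P_t^n$. Constants $C$ never depend on $n$.

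## 2. The limiting equation

### 2.1 A parabolic Skorokhod problem

Let $\mathcal X$ be the set of continuous $F:[0,T]\times D\to\mathbb R^k$ that vanish on $\partial D$ and have $F(0,\cdot)\in\mathcal C$. Consider bounded measurable $v$ and measures $\eta_j\ge0$ on $[0,T]\times(D\setminus\partial D)$, with $\int\omega\,d\eta_j<\infty$, such that
$$\langle v(t),\varphi\rangle=\frac12\int_0^t\langle v(s),\varphi''\rangle ds+\sum_{j\in J}\alpha_j\int_{[0,t]\times D}\varphi\,d\eta_j\qquad(t\le T,\ \varphi\in\mathcal T). \tag{2.1}$$
We call $v$ a *continuum $\varepsilon$-solution for $F$* if, in addition:

- $\alpha_j\cdot(F+v)\ge-\varepsilon$, and $\eta_j$ is carried by $\{\alpha_j\cdot(F+v)\le\varepsilon\}$, for each $j\in J$;
- $\|v-\bar v\|_T\le\varepsilon$ for some continuous $\bar v$ that vanishes at $t=0$ and on $\partial D$.

A *solution* is a continuum $0$-solution.

A *lattice $\varepsilon$-solution for $F$* on $[0,T']$, where $T'\le T$, is a function $v:[0,T']\times\Lambda_n\to\mathbb R^k$ with the following properties. It is Lipschitz in time, vanishes at $t=0$ and on $\partial D$, and satisfies $\alpha_j\cdot(F+v)\ge-\varepsilon$. For almost every $t$, on $\Lambda_n^\circ$,
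$$\dot v=A_nv+\sum_{j\in J}m_j\alpha_j+r,\qquad \|r\|\le\varepsilon,\quad m_j\ge0,\quad m_j=0\text{ where }\alpha_j\cdot(F+v)>\varepsilon .$$
This definition makes sense for any bounded $F$. In both settings, an $\varepsilon$-solution for $F'$ is an $(\varepsilon+2\|F-F'\|_T)$-solution for $F$.

The next proof uses a polyhedral Lyapunov function, an idea from the finite-dimensional theory of Dupuis and Ishii [DI].

**Lemma 2.1.** *For $\varepsilon>0$, two lattice $\varepsilon$-solutions $v,v'$ for the same $F$ and $n$ satisfy $\|v-v'\|_{T'}\le k(3+2T)\varepsilon$.*

*Proof.* Put $z=v-v'$, $z_{k+1}=0$ and $a_l=3\varepsilon(k+1-l)$. Define
$$\Psi(t)=\max_{x\in\Lambda_n,\ I\subset\{1,\dots,k\}}\Big(\sum_{i\in I}z_i(t,x)-\sum_{l=1}^{|I|}a_l\Big).$$
Then $\Psi$ is Lipschitz and $\Psi(0)=0$. For almost every $t$, $\dot\Psi=\sum_{i\in I}\dot z_i(t,x)$ at a maximiser $(x,I)$. This is zero if $I=\emptyset$ or $x\in\partial D$.

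Otherwise, compare $I$ with the sets obtained by removing or adding one index. This gives
$$z_i\ge a_{|I|}\quad(i\in I),\qquad z_i\le a_{|I|}-3\varepsilon\quad(i\notin I).$$
The second inequality also holds for $i=k+1$.

If $\mathbf 1_I\cdot\alpha_j=1$, then $\alpha_j\cdot z\ge3\varepsilon$. So $\alpha_j\cdot(F+v)\ge2\varepsilon$ and $m_j=0$. Similarly $m_j'=0$ if $\mathbf 1_I\cdot\alpha_j=-1$. Thus $(m_j-m_j')\,\mathbf 1_I\cdot\alpha_j\le0$ for every $j$. Maximality in $x$ gives $A_n(\sum_{i\in I}z_i)(x)\le0$.

Hence $\dot\Psi\le2k\varepsilon$, and $z_i\le a_1+2kT\varepsilon$. Now exchange $v$ and $v'$. ∎

**Lemma 2.2.** *Let $v$ be a continuum $\varepsilon$-solution for $F\in\mathcal X$, with $\varepsilon>0$. For all large $n$ there is a lattice $6\varepsilon$-solution within $3\varepsilon$ of $v$ on $[0,T]\times\Lambda_n$.*

*Proof.* Extend $v$ and $\eta$ by zero to negative times. On the segment, extend them oddly and $2$-periodically in space. Convolve with a product $\theta(t)\varrho(x)$ of smooth probability densities. Take $\theta$ supported in $(0,\delta)$, and $\varrho$ even, supported in $(-\delta,\delta)$ and nonincreasing on $[0,\infty)$. On the segment the resulting spatial kernel is
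$$\varrho(x-y)-\varrho(x+y)-\varrho(2-x-y).$$
For small $\delta$ it is nonnegative and belongs to $\mathcal T$ as a function of $y$.

We obtain smooth functions $\tilde v$ and $m_j\ge0$ with $\partial_t\tilde v=\frac12\partial_x^2\tilde v+\sum m_j\alpha_j$. Moreover $\tilde v$ vanishes at $t=0$ and on $\partial D$.

Uniform continuity of $F$ and $\bar v$ gives, as $\delta\to0$, the bounds $\|\tilde v-v\|_T\le2\varepsilon+o(1)$ and $\alpha_j\cdot(F+\tilde v)\ge-5\varepsilon-o(1)$. It also gives $\alpha_j\cdot(F+\tilde v)\le5\varepsilon+o(1)$ wherever $m_j>0$. Fix $\delta$ small and restrict to $\Lambda_n$, noting that $A_n\tilde v-\frac12\partial_x^2\tilde v\to0$ uniformly. ∎

**Proposition 2.3.** *Each $F\in\mathcal X$ has a unique solution $(v,\eta)$. Write $\Gamma(F)=F+v$.*

1. *Every continuum $\varepsilon$-solution is uniformly within $C\varepsilon$ of $v$.*
2. *$\|\Gamma(F)-\Gamma(F')\|_t\le C\|F-F'\|_t$ for all $t\le T$.*
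3. *If $v^n$ are lattice $\varepsilon_n$-solutions for $F$ on $[0,T_n]$ and $\varepsilon_n\to0$, then $\sup_{[0,T_n]\times\Lambda_n}|v^n-v|\to0$.*

*Here $C$ depends only on $k$ and $T$.*

*Proof.* By Lemmas 2.1 and 2.2, two continuum $\varepsilon$-solutions differ by at most $C\varepsilon$ on all fine grids. Using $\bar v$, the same holds everywhere. Also $v$ determines $\eta$, since the $\alpha_j$ are linearly independent. Given existence, this proves uniqueness, (1) and (2), and the same two lemmas give (3).

For existence we penalise, as in [NP]. First let $F\in\mathcal X$ be smooth. Solve the Lipschitz semilinear system
$$\partial_tv=\tfrac12\partial_x^2v+\lambda\sum_{j\in J}g_j^-\alpha_j,\qquad g_j=\alpha_j\cdot(F+v),$$
with zero initial and boundary values. Then
$$(\partial_t-\tfrac12\partial_x^2)g_j\ge-C_F+\lambda\sum_{l\in J}(\alpha_j\cdot\alpha_l)g_l^- .$$
The weights $b_j=j(2k+1-j)/2$ satisfy $\sum_{l\in J}(\alpha_j\cdot\alpha_l)b_l\ge1$, and $\alpha_j\cdot\alpha_l\le0$ for $l\ne j$.

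Suppose $\min_{j,t,x}g_j/b_j=-s<0$. At a minimiser we have $t>0$, $x\notin\partial D$, and $g_l^-\le sb_l$ with equality for $l=j$. Therefore $0\ge-C_F+\lambda s$. For large $\lambda$ we thus obtain a continuous $\varepsilon$-solution.

Smooth functions are dense in $\mathcal X$: extend $F$ by $F(0)$ to negative times and mollify as above. So every $F\in\mathcal X$ has continuous $\varepsilon$-solutions $(v^\varepsilon,\eta^\varepsilon)$ for all $\varepsilon>0$. By the first paragraph, $v^\varepsilon$ converges uniformly to some $v$.

By (2.1), the measures $\omega\eta_j^\varepsilon$ have bounded mass and converge weakly on $[0,T]\times D$, and the limits have no atoms in time. The limits also give no mass to $[0,T]\times\partial D$. To see this, take a concave $\varphi\in\mathcal T$ with slopes $\pm1$ at the endpoints that is constant outside a $\delta$-neighbourhood of them. Then $\int|\varphi''|=2$, and the terms of (2.1) involving $v$ vanish as $\delta\to0$, whereas $\varphi/\omega=1/\pi$ on $\partial D$. Equation (2.1), the constraint and the support condition now pass to the limit. ∎

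### 2.2 The stochastic equation

Fix $u_0=\Phi_\beta(h_0)$. For a predictable field $g$ put
$$I(g)_i(t,x)=\int_0^t\!\!\int_DP_{t-s}(x,y)g_i(s,y)\big(\sigma_i(y)\,dy\,ds+\xi_i(ds,dy)\big),$$
and let $F[u](t)=P_tu_0+I(1+\beta u)(t)$. System (1.1) is equivalent to $u=\Gamma(F[u])$.

We use the standard estimate for stochastic convolutions, which follows from the Burkholder inequality and Kolmogorov's criterion (see [Wa, XZ]). For a sufficiently large fixed $p\ge16$ and all $t\le T$,
$$\mathbb E\|I(g)\|^p_{C^{1/8}([0,t]\times D)}\le C\int_0^t\mathbb E\|g(s)\|^pds. \tag{2.2}$$

**Lemma 2.4.** *System (1.1) has a pathwise unique strong solution $u$. Moreover:*

1. *Let $u'$ be adapted and càdlàg in $C(D;\mathbb R^k)$, let $\vartheta$ be a stopping time, and let $\varepsilon\ge0$. If $\|u'(t)-\Gamma(F[u'])(t)\|\le\varepsilon$ for $t<\vartheta$, then $\mathbb E\sup_{t<\vartheta,\,t\le T}\|u'(t)-u(t)\|^p\le C\varepsilon^p$.*
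2. *If $u_0=0$, then $\mathbb P(\|u\|_\delta\ge a)\le C_a\delta^2$ for $a>0$ and $\delta\le T$.*

*Proof.* By (2.2) and Proposition 2.3(2), the Picard iteration for $u\mapsto\Gamma(F[u])$ converges, as in [XZ], and $\mathbb E\|u\|_T^p<\infty$.

For (1), first reduce $\vartheta$ so that $u'$ is bounded before $\vartheta$. The function $y(t)=\mathbb E\sup_{s<\vartheta,\,s\le t}\|u'(s)-u(s)\|^p$ satisfies $y(t)\le C\varepsilon^p+C\int_0^ty$. Gronwall's lemma and monotone convergence give (1), and hence uniqueness.

For (2), $\Gamma(0)=0$ gives $\|u\|_\delta\le C\delta^{1/8}\|I(1+\beta u)\|_{C^{1/8}}$. Apply (2.2) and Markov's inequality. ∎

## 3. The microscopic dynamics

**Until Section 7 there is no moving wall.** The state space $\Omega_n$ is then independent of time.

### 3.1 Monotone coupling

Attach to each $(i,x)$ independent Poisson clocks of rates $r_i^\uparrow(x)$ and $r_i^\downarrow(x)$. When they ring, replace $H_i(x)$ by, respectively,
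$$\min\{H_i(x^-)+1,\,H_i(x^+)+1,\,H_{i-1}(x)\},\qquad \max\{H_i(x^-)-1,\,H_i(x^+)-1,\,H_{i+1}(x)\}.$$
Here $H_0=+\infty$, and $H_{k+1}$ is $W$ or $-\infty$ according to whether there is a wall. This constructs the dynamics. The update maps are increasing and $1$-Lipschitz in the supremum norm. So copies driven by the same clocks keep their order and satisfy
$$\|H(t)-H'(t)\|\le\|H(s)-H'(s)\|\qquad(s\le t). \tag{3.1}$$

### 3.2 The averaged force is normal

For $x\in\Lambda_n^\circ$, an *$x$-fibre* is a class of configurations that agree at all sites other than $x$. Let $\bar f(x)$ be the uniform average of the vector $f(x)=(f_i(x))_i$ over the $x$-fibre.

**Lemma 3.1.** *Each $x$-fibre has at most $2^k$ elements and is connected by allowed flips at $x$. There are functions $\kappa_j(x)\in[0,k]$, $j\in J$, constant on $x$-fibres, with the following properties, where $\kappa=\sum_j\kappa_j$.*

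1. *$\bar f(x)=\sum_j\kappa_j(x)\alpha_j$.*
2. *If $\kappa_j(x)>0$, then $\alpha_j\cdot H(x^-)=\alpha_j\cdot H(x^+)=0$.*
3. *$|f_i(x)|\le3\kappa(x)$ for all $i$.*

*Proof.* If $H_i(x^-)\neq H_i(x^+)$, then $H_i(x)$ is determined and $f_i(x)=0$. Group the other indices into maximal blocks $\{a+1,\dots,a+q\}$ on which $H_i(x^-)=H_i(x^+)$ has a common value $y$. A flip can be obstructed only by a path of the same block or by the wall.

If there is a wall and $y=0$, then $a+q=k$ and every path in the block is frozen with $f_i=1$. Set $\kappa_{a+l}=l$ for $1\le l\le q$.

For any other block, the state is the number $r\in\{0,\dots,q\}$ of its paths at height $y+1$. The fibre is the product of these intervals, and a flip changes one $r$ by $\pm1$. We have
$$f_{a+l}=\mathbf 1_{\{r>l\}}-\mathbf 1_{\{r<l-1\}},\qquad \bar f_{a+l}=\frac{q+1-2l}{q+1}.$$
Take the partial sums $\kappa_{a+l}=l(q-l)/(q+1)$ for $1\le l<q$. Set all remaining $\kappa_j$ to zero.

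Properties (1) and (2) follow. For (3), a block that is not frozen has $f=0$ if $q=1$, and $\kappa_{a+1}\ge1/3$ if $q\ge2$. ∎

### 3.3 The Gärtner transform

Following [G, BG], put $U=\Phi_{\beta_n}(h^n)$ and $Z_i=1+\beta_nU_i=e^{\gamma H_i+(n^2-2d_n)t}$. Define
$$G_i(x)=\frac{\sinh\gamma}{\gamma}\sqrt{Z_i(x^-)Z_i(x^+)},$$
with $G_i=1$ if $\beta=0$. This function is constant on $x$-fibres, and a flip changes $U_i(x)$ by $\pm2n^{-1/2}G_i(x)$. Let $\chi_i(x)$ be the indicator that $H_i$ has an allowed flip at $x$. We claim that
$$dU_i=\Big[A_nU_i+2\sigma_i^nG_i\chi_i+n^{3/2}G_if_i+\beta nG_i|f_i|\Big]dt+dM_i. \tag{3.2}$$
Here the $M_i(x)$ are compensated jump martingales without common jumps, and
$$d\langle M_i(x)\rangle=2n\,G_i^2\chi_i\,\big(1+O(n^{-1/2})\big)\,dt. \tag{3.3}$$

To check this, first ignore $\sigma^n$ and the constraints. The upward and downward rates are then $d_ne^{-\gamma}$ and $d_ne^{\gamma}$, and $n^2=2d_n\cosh\gamma$. At a minimum, a maximum and a slope, the drift of $Z_i(x)$ equals $Z_i(x)$ times
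$$2d_n(e^\gamma-1),\qquad 2d_n(e^{-\gamma}-1),\qquad 2d_n(\cosh\gamma-1),$$
respectively. In each case this is $A_nZ_i(x)$. So the drift of $U_i$ is $A_nU_i$, which is also immediate when $\beta=0$.

Suppressing a downward flip adds $(n^{3/2}+\beta n)G_i$ to the drift, and suppressing an upward flip adds $(-n^{3/2}+\beta n)G_i$. The term $\sigma_i^n$ adds $2\sigma_i^nG_i$ at each allowed flip. This proves (3.2). The jump sizes and rates give (3.3).

## 4. Averaging the forces out of equilibrium

In this section and the next, $H(0)$ is uniformly distributed on a set $\mathcal A_n\subset\Omega_n$ such that
$$|\mathcal A_n|\ge2^{kn}e^{-B},\qquad B=B_n\ge\sqrt n,\qquad \max_{H\in\mathcal A_n}\|n^{-1/2}H-h_0\|\to0. \tag{4.1}$$
Fix $L>\|h_0\|$ and let $\tau_n=T\wedge\inf\{t:\|h^n(t)\|\ge L\}$. Constants may depend on $L$. On $[0,\tau_n]$ we have $\|h^n\|\le L+1$ and $C_L^{-1}\le G_i\le C_L$.

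**Lemma 4.1.** *Fix $i$, $t\le T$ and $\varepsilon\in(0,1]$. Let $\phi(s,x,H)\in[-1,1]$ be a deterministic function, continuous in $s$ and constant on $x$-fibres. Outside an event of probability $Cn^{k/4}e^{-B/2}$, if $t\le\tau_n$ then*
$$n^2\Big|\int_0^t\sum_x\phi\,(f_i-\bar f_i)\,ds\Big|\le C\varepsilon n^2\int_0^t\sum_x|\phi|\,\kappa\,ds+\frac C\varepsilon\Big(B+\beta^2n\int_0^t\sum_x\kappa\,ds\Big).$$
*The constant $C$ does not depend on $t$, $\varepsilon$ or $\phi$.*

*Proof.* We use the Feynman–Kac method of [KOV], with counting measure as reference, although this measure need not be invariant. Let $(\cdot,\cdot)$ be the product of $\ell^2(\Omega_n)$ and set
$$\mathcal E(g)=\frac{n^2}2\sum_{\{H,H'\}}\big(g(H)-g(H')\big)^2,\qquad V_{i,\phi}=n^2\sum_x\phi\,\big(f_i(x)-\bar f_i(x)\big).$$
The first sum runs over unordered pairs that differ by one flip.

*A form bound.* Fix an $x$-fibre $\mathcal F$, and let $\mathcal E_{\mathcal F}$ be the part of $\mathcal E$ coming from pairs inside it. The function $f_i-\bar f_i$ has mean zero on $\mathcal F$, and vanishes there unless $\kappa\ge1/3$. Since $\mathcal F$ is connected and has bounded size,
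$$\Big|\sum_{\mathcal F}(f_i-\bar f_i)g^2\Big|\le C\kappa^{1/2}\operatorname{osc}_{\mathcal F}(g^2)\le\frac Cn\,\mathcal E_{\mathcal F}(g)^{1/2}\Big(\sum_{\mathcal F}\kappa g^2\Big)^{1/2}.$$
Multiply by $n^2|\phi|$, apply Young's inequality, and sum over $\mathcal F$ and $x$:
$$|(g,V_{i,\phi}g)|\le\frac{\mathcal E(g)}{k+2}+Cn^2\Big(g,\sum_x\phi^2\kappa\,g\Big). \tag{4.2}$$

*The asymmetry.* An allowed transition has rate $\frac12n^2+a(H,H')$, where $a$ is antisymmetric. Hence the generator $\mathcal L$ satisfies
$$(g,\mathcal Lg)=-\mathcal E(g)+(g,Qg),\qquad Q(H)=-\sum_{H'}a(H,H').$$
Split $Q=Q_\sigma+Q_\beta$ according to the two asymmetric terms of the rates. Each configuration has at most $kn$ neighbours, so Cauchy–Schwarz gives
$$|(g,Q_\sigma g)|\le C\sqrt n\sum_{\{H,H'\}}|g(H)^2-g(H')^2|\le\frac{\mathcal E(g)}{k+2}+C(g,g).$$

If $\beta\ne0$, we are on the circle without a wall. Each path has equally many minima and maxima. So the number of allowed upward flips minus the number of allowed downward flips is $\sum_{i,x}f_i(x)$. Also $\sum_i\bar f_i(x)=0$ by Lemma 3.1(1). Therefore
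$$Q_\beta=\frac\beta2n^{3/2}\sum_{i,x}\big(f_i(x)-\bar f_i(x)\big)=\sum_{i=1}^kV_{i,\,\beta/(2\sqrt n)},$$
and (4.2) applies to each of these $k$ terms.

Adding the bounds, we get $(g,(\mathcal L+\mathcal V_s)g)\le0$ for either choice of sign in
$$\mathcal V_s=\pm V_{i,\varepsilon\phi}-C\Big(\varepsilon^2n^2\sum_x\phi^2\kappa+\beta^2n\sum_x\kappa+1\Big).$$

*The exponential bound.* Let $\mathcal S=\{H:\|n^{-1/2}H+c_nt\|\le L+1\}$, so that $|\mathcal S|\le Cn^{k/2}2^{kn}$. The function
$$g_s(H)=\mathbb E\Big[e^{\int_s^t\mathcal V_r(H(r))dr}\,\mathbf 1_{\mathcal S}(H(t))\,\Big|\,H(s)=H\Big]$$
solves $-\partial_sg=(\mathcal L+\mathcal V_s)g$, and these operators are bounded on $\ell^2$. Hence $(g_0,g_0)\le(g_t,g_t)=|\mathcal S|$. By Cauchy–Schwarz,
$$\mathbb E\,g_0(H(0))\le(|\mathcal S|/|\mathcal A_n|)^{1/2}\le Cn^{k/4}e^{B/2}.$$
Since $t\le\tau_n$ implies $H(t)\in\mathcal S$, Markov's inequality gives
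$$\mathbb P\Big(t\le\tau_n,\ \int_0^t\mathcal V_s\,ds\ge B\Big)\le Cn^{k/4}e^{-B/2}.$$
Use both signs, divide by $\varepsilon$, and note that $\phi^2\le|\phi|$. ∎

## 5. Convergence up to the stopping time

**Proposition 5.1.** *Assume (4.1). Suppose there are integers $\ell=\ell_n=o(n)$ with $B=o(\ell\sqrt n)$ and*
$$\sup_{t\le T}\ \sup_{|x-y|\le\ell/n}|h^n(t,x)-h^n(t,y)|\to0\quad\text{in probability}. \tag{5.1}$$
*Then every subsequence has a further subsequence along which*
$$\big(h^n(\cdot\wedge\tau_n),\tau_n\big)\Longrightarrow\big(h(\cdot\wedge\tau),\tau\big).$$
*Here $u$ solves (1.1), $\tau\le T$ is a stopping time, and on $[0,\tau]$ we have $1+\beta u_i>0$ and $h=\Phi_\beta^{-1}(u)$. The convergence in part (c) of the Theorem holds jointly, with the integrals restricted to $[0,\tau_n]$ and $[0,\tau]$.*

*Proof.* **Step 1: the forcing is tight.** Stop $M$ at $\tau_n$ and define, coordinatewise,
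$$F^n(t)=P_t^nU(0)+\int_0^{t\wedge\tau_n}P_{t-s}^n(2\sigma^nG\chi)\,ds+N(t),\qquad N(t)=\int_0^tP_{t-s}^n\,dM(s).$$
We show that $F^n$ is tight with continuous limit points.

The first term converges uniformly to $P_tu_0$, by contractivity and approximation of $u_0$ by finite sums of eigenfunctions. Set $P^n_r=0$ for $r<0$. Expansion in the trigonometric eigenbasis gives the standard bound
$$n\int_0^T\sum_z\big(P^n_{t-r}(x,z)-P^n_{s-r}(y,z)\big)^2dr\le C\big(|t-s|^{1/2}+|x-y|\big).$$
By Cauchy–Schwarz, the second term of $F^n$ is equicontinuous.

The jumps of $M$ are $O(n^{-1/2})$. So (3.3) and the Burkholder–Rosenthal inequality give
$$\|N(t,x)-N(s,y)\|_{L^p}\le C\big(|t-s|^{1/4}+|x-y|^{1/2}+n^{-1/2}\big).$$
For distinct points of the grid $n^{-2}\mathbb Z\times\Lambda_n$, the last term can be absorbed. By Kolmogorov's criterion, the interpolation of $N$ from this grid is tight.

For a grid time $s$ and $0\le t-s\le n^{-2}$,
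$$N(t)=P^n_{t-s}N(s)+M(t)-M(s)+\int_s^tA_nP^n_{t-r}\big(M(r)-M(s)\big)dr.$$
Hence $\|N(t)-N(s)\|$ is at most $C$ times the largest of the variables $|N(s,x^+)-N(s,x)|$ and $\sup_{s\le r\le s+n^{-2}}|M(r,x)-M(s,x)|$. Over the whole grid there are $O(n^3)$ such variables, each of $L^p$ norm $O(n^{-1/2})$. As $p>6$, their maximum tends to zero in probability.

**Step 2: an approximate Skorokhod problem.** Put
$$m_j=n^{3/2}G_j\kappa_j,\qquad \rho_i=n^{3/2}G_i(f_i-\bar f_i)+\beta nG_i|f_i|.$$
By Lemma 3.1(2), $G_j=G_{j+1}$ wherever $j<k$ and $\kappa_j>0$. So the two force terms in (3.2) add up to $\sum_jm_j\alpha_j+\rho$.

Let $K$ be the average over the $2\ell+1$ nearest sites, taken after odd extension on the segment. As in Lemma 2.2, its entries are nonnegative. It is symmetric and substochastic, commutes with $A_n$, and has entries at most $1/\ell$. Define
$$S_j(t)=\int_0^tP^n_{t-s}Km_j(s)\,ds,\qquad R(t)=\int_0^tP^n_{t-s}K\rho(s)\,ds,\qquad v^n=\sum_jS_j\alpha_j.$$
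On $[0,\tau_n]$, Duhamel's formula and the linear independence of the $\alpha_j$ give
$$K(U-F^n)=v^n+R,\qquad \|S(t)\|\le C\big(1+\|F^n\|_T+\|R(t)\|\big). \tag{5.2}$$
The function $\omega$ is an eigenfunction of $P_r^nK$, with eigenvalue bounded below for $r\le T$. Pairing $S_j$ with $\omega$ therefore gives, for $t\le\tau_n$,
$$\sqrt n\int_0^t\sum_x\omega\,\kappa\,ds\le C\|S(t)\|. \tag{5.3}$$

Fix $(i,t,x)$ and apply Lemma 4.1 with
$$\phi(s,y,H)=\ell\,(P^n_{t-s}K)(x,y)\,\frac{G_i(s,y)\wedge C_L}{C_L},\qquad \varepsilon=\varepsilon_n=\Big(\frac B{\ell\sqrt n}\Big)^{1/2}.$$
Note that $n^{-1/2}\le\varepsilon_n\to0$. Bounding the term $\beta nG_i|f_i|$ by Lemma 3.1(3), we obtain
$$|R_i(t,x)|\le C(\varepsilon_n+n^{-1/2})\|S(t)\|+\frac{C}{\varepsilon_n\ell\sqrt n}\Big(B+\beta^2n\int_0^t\sum_y\kappa\,ds\Big).$$
If $\beta\ne0$ then $\omega=1$, so (5.3) bounds the last term in parentheses by $C\sqrt n\|S(t)\|\le CB\|S(t)\|$.

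Now take a union bound over $i$, $x$ and $t\in n^{-4}\mathbb Z\cap[0,T]$. With probability tending to one,
$$\|R(t)\|\le C\varepsilon_n\big(1+\|S(t)\|\big)$$
at all these times with $t\le\tau_n$. Inserting (5.2) and absorbing gives $\|R(t)\|\le C\varepsilon_n(1+\|F^n\|_T)$. Between these times $R$ changes by $O(n^{-1/2})$, because $\|\rho\|\le Cn^{3/2}$ and so $\|\dot R\|\le Cn^{7/2}$. Thus
$$\|R\|_{\tau_n}\to0\text{ in probability},\qquad \|S\|_{\tau_n}\text{ is bounded in probability}. \tag{5.4}$$

By (5.1) and Step 1, $KU-U$ and $KF^n-F^n$ tend to zero uniformly on $[0,\tau_n]$, in probability. Hence
$$\|U-F^n-v^n\|_{\tau_n}\to0\quad\text{in probability}. \tag{5.5}$$
We have $\dot v^n=A_nv^n+\sum_j(Km_j)\alpha_j$ and $\alpha_j\cdot U\ge0$. If $Km_j(x)>0$, Lemma 3.1(2) shows that $\alpha_j\cdot U$ vanishes within distance $(\ell+1)/n$ of $x$. By (5.1) and (5.5), $v^n$ is therefore a lattice $\delta_n$-solution for $F^n$ on $[0,\tau_n]$, where $\delta_n\to0$ in probability.

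**Step 3: the density of allowed flips is $1/2$.** We use the identity
$$2U_iA_nU_i=A_n(U_i^2)-d_n\sum_\pm\big(U_i(x^\pm)-U_i(x)\big)^2.$$
Since every step of $H_i$ is $\pm1$, the subtracted term equals $nG_i^2+O(\sqrt n)$ on $[0,\tau_n]$. Itô's formula, (3.2) and (3.3) give
$$d(U_i^2)=\Big[A_n(U_i^2)+nG_i^2(2\chi_i-1)+O\big(\sqrt n+n^{3/2}\kappa\big)\Big]dt+d\widetilde M_i.$$
The martingales $\widetilde M_i(x)$ are orthogonal, and their brackets grow at rate $O(n)$.

Pair this with $\varphi\in\mathcal T$, integrate in time, and divide by $n$. We have $\langle A_n(U_i^2),\varphi\rangle_n=\langle U_i^2,A_n\varphi\rangle_n=O(1)$, and $\langle\widetilde M_i,\varphi\rangle_n$ has bracket $O(1)$. Since $|\varphi|\le C\omega$, the time integral of $\langle n^{3/2}\kappa,|\varphi|\rangle_n$ is bounded in probability, by (5.3) and (5.4). Consequently
$$\sup_{t\le\tau_n}\Big|\int_0^t\langle G_i^2(2\chi_i-1),\varphi\rangle_n\,ds\Big|\to0\quad\text{in probability}. \tag{5.6}$$

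**Step 4: identification.** Pass to a subsequence and use Skorokhod representation. We may assume that $(F^n,\tau_n)\to(F,\tau)$ almost surely, with $F\in\mathcal X$. We may also assume that the errors in Steps 2 and 3 vanish almost surely, for a countable dense set of $\varphi$.

Let $u=\Gamma(F)$, with reflection measures $\eta_j$. Proposition 2.3(3) and (5.5) give $\|U-u\|_{\tau_n}\to0$. Hence the stopped heights converge. Also $G_i-(1+\beta u_i)\to0$ uniformly on $[0,\tau_n]$, so $1+\beta u_i\ge C_L^{-1}$ on $[0,\tau]$. By (5.6), $2\chi_i\mathbf 1_{[0,\tau_n]}\to\mathbf 1_{[0,\tau]}$ weak-$*$ in $L^\infty([0,T]\times D)$.

Since $\sigma^n\to\sigma$ in $L^1$, the martingales $\langle M_i(t),\varphi\rangle_n$ converge to
$$\mathcal M_i^\varphi(t)=\langle F_i(t)-F_i(0),\varphi\rangle-\frac12\int_0^t\langle F_i,\varphi''\rangle ds-\int_0^{t\wedge\tau}\langle\sigma_i(1+\beta u_i),\varphi\rangle ds.$$
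They are bounded in $L^4$ and orthogonal for different $i$. By (3.3), their brackets converge to $\int_0^{t\wedge\tau}\langle(1+\beta u_i)^2,\varphi^2\rangle ds$.

The process $(F^n(t),t\wedge\tau_n)$ is adapted. So the limits $\mathcal M_i^\varphi$ are continuous martingales with these brackets, orthogonal for different $i$, in the usual augmentation of the filtration of $(F(t),t\wedge\tau)$. They define martingale measures $\mathcal M_i$ in the sense of [Wa]. Take auxiliary independent white noises $\xi_i'$. By Lévy's theorem,
$$\xi_i=\mathbf 1_{[0,\tau]}(1+\beta u_i)^{-1}\mathcal M_i+\mathbf 1_{(\tau,T]}\,\xi_i'$$
are independent white noises. Uniqueness for the linear heat equation gives $F=F[u]$ on $[0,\tau]$. By Lemma 2.4(1) with $\varepsilon=0$, $u$ agrees on $[0,\tau]$ with the solution of (1.1) driven by $\xi$.

**Step 5: the forces.** By Lemma 3.1(3), (5.2) and (5.3), the total variation of $\omega\zeta_i^n$ on $[0,\tau_n]$ stays bounded. Pair (3.2) with $\varphi\in\mathcal T$. For $t\le\tau_n$ this gives
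$$\int_{[0,t]\times D}\varphi\,G_i\,d\zeta_i^n=\langle (U_i-F_i^n)(t),\varphi\rangle_n-\int_0^t\langle U_i-F_i^n,A_n\varphi\rangle_n\,ds+O(n^{-1/2}).$$
By (2.1), the right side equals $\int_{[0,t]\times D}\varphi\,d(\eta_i-\eta_{i-1})+o(1)$, uniformly in $t\le\tau_n$.

The variation bound extends this convergence to all test functions $\omega\psi$ with $\psi$ continuous. It also allows division by the uniformly convergent factor $G_i$. Finally $u_{i-1}=u_i$ on the support of $\eta_{i-1}$, so $(\eta_i-\eta_{i-1})/(1+\beta u_i)=\mu_i-\mu_{i-1}$. ∎

## 6. Proof of the Theorem without a moving wall

Condition (5.1) is automatic when $\ell=o(\sqrt n)$, but that choice requires $B=o(n)$. We therefore first randomise the initial data.

**Lemma 6.1.** *For every $h_0\in C(D;\mathcal C)$ that vanishes on $\partial D$, there are sets $\mathcal A_n$ satisfying (4.1) with $B=n^{3/4}$ for large $n$.*

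*Proof.* By piecewise linear approximation and a diagonal argument, we may assume that $h_0$ is Lipschitz. Let $b=\lceil n^{1/3}\rceil$. Cut $\Lambda_n$, at sites $x_m$ with $nx_m$ even, into at most $n/b$ intervals of at most $2b$ steps. Ignoring the pinning for now, prescribe
$$H_i(x_m)=2\lfloor\sqrt n\,h_{0,i}(x_m)/2\rfloor+4b(k+1-i).$$
For large $n$, consecutive prescribed values differ by $0$ or $\pm2$. So an interval of $l$ steps can be filled in at least $\binom l{l/2+1}\ge2^l/n$ ways.

Each filling stays within $2b$ of its starting value. Hence the ordering and the wall constraint hold automatically. We obtain at least $2^{kn}n^{-kn/b}$ configurations, all uniformly close to $h_0$ after rescaling. This settles the circle.

On the segment, replace $H_i$ by $(H_i\wedge Y)\vee(-Y)$, where $Y(x)=n\min(x,1-x)$. This restores the pinning and preserves all the other constraints. Since $|H_i|\le Cb+Cn^{-1/2}Y$, it changes only $O(b)$ sites near the endpoints, each by $O(b)$. So the map is at most $2^{Cb}$-to-one, and the bound follows. ∎

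Let $h^n$ now start from the given deterministic data. Let $\tilde h^n$ start uniformly on $\mathcal A_n$ and use the same clocks. By (3.1), $\|h^n-\tilde h^n\|_T\to0$. Proposition 5.1 applies to $\tilde h^n$ with $\ell=\lfloor n^{1/3}\rfloor$, because the oscillation in (5.1) is at most $n^{-1/6}$.

**Flat initial data.** Suppose $h_0=0$ and fix $a>0$. Apply Proposition 5.1 with horizon $\delta$ and $L=a/2$, and then Lemma 2.4(2). This gives
$$\limsup_n\mathbb P(\|h^n\|_\delta>a)\le C_a\delta^2\qquad\text{whenever }\|h^n(0)\|\to0. \tag{6.1}$$

For each integer $0\le m\le T/\delta$, let $\hat H^m$ be the process started at time $m\delta$ with all paths equal to $W(m\delta)$, using the same clocks. When there is no wall, $W$ is only a reference path. Let $E_{a,\delta}$ be the event that, for every such $m$,
$$\|n^{-1/2}\hat H^m(t)+c_nt\|\le a\quad\text{for all }t\in[m\delta,(m+1)\delta].$$
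The dynamics is invariant under time shifts and, on the circle without a wall, under even vertical shifts. So (6.1) applies to each $\hat H^m$, and
$$\limsup_n\mathbb P(E_{a,\delta}^c)\le C_a\delta. \tag{6.2}$$

**Removing the stopping time.** Return to general $h_0$. The following iteration is in the spirit of Mueller's positivity argument [M]. On $E_{1,\delta}$, compare $H$ with $\hat H^m$ on each time interval, using (3.1). We get
$$\|h^n\|_T\le\|h^n(0)\|+2(T/\delta+1). \tag{6.3}$$
By (6.2), $\|h^n\|_T$ and $\|\tilde h^n\|_T$ are bounded in probability.

Thus $\limsup_n\mathbb P(\tau_n<T)\to0$ as $L\to\infty$. For any limit in Proposition 5.1 we have $\mathbb P(\tau<T)\le\limsup_n\mathbb P(\tau_n<T)$. The law of $u$ does not depend on $L$ or on the subsequence. Letting $L\to\infty$ shows that $1+\beta u_i>0$ on $[0,T]\times D$ almost surely, and that $\tilde h^n\Rightarrow h$. This proves (a) and (b).

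**The forces.** By (b), the original process $h^n$ satisfies (5.1) for every $\ell=o(n)$. Apply Proposition 5.1 again, now with $\mathcal A_n=\{H(0)\}$, $B=kn$ and $\ell=\lfloor n^{2/3}\rfloor$. Letting $L\to\infty$ proves (c). ∎

## 7. The moving wall

Let $H$ be the process on the circle with $\beta\ne0$ and a wall. In this section $\Gamma$ and $u$ refer to the problem with a wall, while $\hat H^m$ and $E_{a,\delta}$ refer to the dynamics without one.

Let $H^\delta$ start from $H(0)$ and follow the wall-free dynamics with the same clocks, except that at each time $m\delta$ every path is replaced by $H_i^\delta\vee W(m\delta)$. Write $h^{n,\delta}$ for its rescaled heights.

**Comparison on the lattice.** Monotonicity gives $H^\delta\le H$. It also gives $H^\delta\ge\hat H^m$ on $[m\delta,(m+1)\delta)$. So on $E_{a,\delta}$ we have $H^\delta_k+b\ge W$ throughout $[0,T]$, for some even integer $0\le b\le a\sqrt n+4$.

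The process $H$ evolves by wall-free updates and by taking maxima with $W$. On $E_{a,\delta}$, both operations preserve the inequality $H\le H^\delta+b$. Therefore
$$h^{n,\delta}\ge-a,\qquad 0\le h^n-h^{n,\delta}\le a+4n^{-1/2}\qquad\text{on }E_{a,\delta}. \tag{7.1}$$
The replacements at times $m\delta$ increase the rescaled supremum norm by at most $2n^{-1/2}$. So (6.3) also holds for $h^{n,\delta}$ when $n$ is large. By (7.1) and (6.2), $\|h^n\|_T$ is bounded in probability.

**The limit $n\to\infty$.** The wall-free theorem holds for every convergent sequence of initial data. By the Markov property we can apply it on successive time intervals. This gives $h^{n,\delta}\Rightarrow h^\delta$, where $u^\delta=\Phi_\beta(h^\delta)$ solves the wall-free system between the times $m\delta$, and is replaced by its coordinatewise positive part at those times.

Fix $a\le1$ and let $\vartheta$ be the first time that $\min h^\delta<-a$, with $\vartheta=\infty$ if this does not happen on $[0,T]$. By (7.1) and (6.2), $\mathbb P(\vartheta\le T)\le C_a\delta$.

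**The limit $\delta\to0$.** Construct $u^\delta$ and $u$ from the same noises, and put $v^\delta=u^\delta-F[u^\delta]$. This function solves the heat equation with the wall-free reflection terms and the additional source
$$\sum_m\sum_{i=1}^ke_i\,\big(u_i^\delta(m\delta-,x)\big)^-\,dx\;\delta_{m\delta}(dt).$$
Since $e_i=\alpha_i+\dots+\alpha_k$, it satisfies (2.1) with $J=\{1,\dots,k\}$ and nonnegative measures.

If coordinate $i$ jumps at $(m\delta,x)$, then $u_j^\delta(m\delta,x)=0$ for all $j\ge i$. So the $j$-th measure is carried by $\{\alpha_j\cdot u^\delta=0\}$. Before $\vartheta$ we have $u^\delta\ge-Ca$, and the finitely many jumps in time have size at most $Ca$. Hence $v^\delta$ is within $Ca$ of a continuous function, and it is a continuum $Ca$-solution for $F[u^\delta]$ on $[0,t]$ for every $t<\vartheta$.

Proposition 2.3(1) and Lemma 2.4(1) now give
$$\mathbb E\sup_{t<\vartheta,\ t\le T}\|u^\delta(t)-u(t)\|^p\le Ca^p,$$
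with $C$ independent of $a$ and $\delta$. Letting $\delta\to0$ and then $a\to0$ shows that $\|u^\delta-u\|_T\to0$ in probability.

Combine this with (7.1), (6.2) and the boundedness of $\|h^n\|_T$ in probability. We obtain $\Phi_\beta(h^n)\Rightarrow u$. The same boundedness shows that $1+\beta u_i>0$ everywhere almost surely, and therefore $h^n\Rightarrow\Phi_\beta^{-1}(u)$. This proves (a) and (b) for the moving wall and completes the proof of the Theorem. ∎
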